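\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oX}{\overline X}
\newcommand{\oU}{\overline U}
\newcommand{\oM}{\overline M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}

\newtheoremstyle{slanted}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{upright}{}{}{}{}{\scshape}{.}{ }{}
\swapnumbers
\theoremstyle{slanted}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
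\theoremstyle{upright}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Review}[Theorem]{}

\begin{document}

\title{A Tropical Thom Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite family of polynomials closed under differentiation and
long division cuts affine space into sch\"on varieties, simultaneously for all
valuations of zero or large residue characteristic. Each piece has a unique
minimal tropical compactification, which is its log canonical model and is
functorial for arbitrary morphisms. In characteristic zero every variety is a
union of such pieces, and no resolution of singularities is needed to find them.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Suppose that $K$ is a field with a valuation, of any rank and possibly trivial,
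and that $X$ is a closed subscheme of a split torus $T$ over $K$. Take an
algebraically closed valued extension $L$ of $K$ and a point $t\in T(L)$. The
{\em initial degeneration} $\ini_tX$ is the special fiber of the closure of
$t^{-1}X_L$ in the torus over the valuation ring $\cO_L$.

\begin{Definition}
$X$ is {\em sch\"on} for the given valuation if all its initial degenerations
are smooth.
\end{Definition}

For the trivial valuation this is the notion introduced by Tevelev \cite{T1}, see
Remark~\ref{compare}. He conjectured that every variety has a sch\"on open subset,
and pointed out that this would imply resolution of singularities. He also asked
whether there is a minimal tropical compactification, and whether the
non-archimedean amoeba carries a canonical fan. Luxton and Qu \cite{LQ} proved the
conjecture in characteristic zero, but their proof starts from a Hironaka
resolution and removes general divisors from it. The other two questions have
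negative answers in general. They have positive answers if $X$ is {\em h\"ubsch},
that is, if $X$ is sch\"on and one of its tropical compactifications is its log
canonical model \cite[1.9, 1.10]{HKT}. The examples in \cite{HKT} are
$M_{0,n}$, complements of hyperplane arrangements, and moduli of marked del Pezzo
surfaces.

In this paper we cut an arbitrary variety into pieces that behave like these
examples. The pieces, their equations and their fans are written down directly
from the equations of the variety.

\begin{Theorem}\label{main}
Let $V\subset\bA^n_K$ be defined by equations of degree at most $\delta$. There are
an explicit number $D$, depending only on $n$ and $\delta$, and an explicit partition
of $V$ into finitely many locally closed subschemes $X$, each closed in a torus,
with the following properties.
\begin{enumerate}
\item $X$ is sch\"on for every valuation of $K$ whose residue characteristic is zero
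or greater than $D$.
\item For every valuation of $K$, every non-empty initial degeneration of $X$ is a
complete intersection in the torus.
\item If the characteristic of $K$ is zero or greater than $D$, then every connected
component of $X_{\overline K}$ is h\"ubsch. Any morphism between two such components,
possibly coming from different varieties $V$, extends to their log canonical models.
\end{enumerate}
\end{Theorem}

The partition does not depend on the valuation. To describe it we need some
terminology. A non-constant polynomial $f\in K[x_1,\ldots,x_n]$ has {\em level}
$\ell$ if $x_\ell$ is the last variable that occurs in it. Its degree, its leading
coefficient and its Hasse derivatives $D_if$ are taken with respect to $x_\ell$.
Thus $D_if$ is the coefficient of $\xi^i$ in $f(x_1,\ldots,x_{\ell-1},x_\ell+\xi)$.
The {\em tail} of $f$ is $f$ minus its leading term. Suppose that $f$ and $g$ have
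the same level, that $e=\deg f\ge\deg g$, and that $c$ is the leading coefficient
of~$g$. Long division gives a unique identity
\begin{equation}\label{digits}
c^ef=a_0+a_1g+a_2g^2+\cdots,\qquad \deg_{x_\ell}a_i<\deg g.\tag{$\star$}
\end{equation}
We call the polynomials $a_i$ the {\em digits} of $f$ in base $g$.

\begin{Definition}
A finite set $\cP\subset K[x_1,\ldots,x_n]$ is a {\em Euclidean family} if it contains
\begin{itemize}
\item the polynomials $x_\ell$ and $x_\ell-1$ for all $\ell$;
\item the leading coefficient, the tail and the Hasse derivatives of each
non-constant member;
\item the digits of $f$ in base $g$, for all members $f$ and $g$ as above.
\end{itemize}
We write $\deg\cP$ for the largest degree of a member in its last variable.
A {\em stratum} of $\cP$ is a non-empty subscheme $X\subset\bA^n$ defined by setting
some members equal to zero and inverting all the others. A member is {\em active} on
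$X$ if it is non-constant and its leading coefficient is invertible on $X$. The
active members that are invertible on $X$ embed $X$ as a closed subscheme of a
torus $T$.
\end{Definition}

Every finite set of polynomials lies in a smallest Euclidean family
(Lemma~\ref{finite}), so Theorem~\ref{main} is a consequence of the next three
results.

\begin{Theorem}\label{schon}
Every stratum of a Euclidean family $\cP$ is sch\"on for every valuation of $K$ whose
residue characteristic is zero or greater than $\deg\cP$.
\end{Theorem}

This is a tropical analogue of Thom's lemma, which says that sign conditions on a
family of real polynomials in one variable, closed under differentiation, define
connected sets. There is no genericity assumption on the coefficients. The initial
ideals are equally explicit, and for them the characteristic plays no role.

\begin{Theorem}\label{ci}
Let $X$ be a stratum of a Euclidean family, and let the valuation of $K$ be arbitrary.
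For every $t$, the scheme $\ini_tX$ is cut out in the torus by the initial forms of
$\codim_TX$ of the identities \eqref{digits}, and it is either empty or of pure
dimension $\dim X$. These identities are selected by the rule of
Definition~\ref{key}, which involves only absolute values.
\end{Theorem}

In particular the identities \eqref{digits} form a tropical basis. They also produce
the canonical fan.

\begin{Theorem}\label{hubsch}
Let $k$ be an algebraically closed field, let $\cP$ be a Euclidean family over $k$,
and assume that the characteristic is zero or greater than $\deg\cP$. Let $X_0$ be a
connected component of a stratum.
\begin{enumerate}
\item $X_0$ is h\"ubsch. Its log canonical model $\oX_0$ is toroidal and is its unique
minimal tropical compactification. The fan is described in \ref{cones}.
\item Every morphism from $\bG_m$ to an open stratum of $\oX_0$ is constant.
\item If $U\subset\oU$ is any toroidal embedding, then every morphism $U\to X_0$
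extends to a morphism $\oU\to\oX_0$.
\end{enumerate}
\end{Theorem}

The proofs combine three classical ideas.
\begin{itemize}
\item Families closed under derivatives and remainders, as in Thom's lemma and in the
elimination of quantifiers for real and $p$-adic fields \cite{BCR,C}.
\item MacLane's key polynomials \cite{M}: an expansion in a well chosen base has no
cancellation. Their use for toric resolution after re-embedding is Teissier's
program \cite{Te}, see also \cite{T2}.
\item Induction along a tower of fibrations in pointed lines, as in the proof of weak
resolution by Bogomolov and Pantev \cite{BP}, see also \cite{AJ,AK}.
\end{itemize}
The papers in the last item pass to a Galois cover and then resolve a quotient. The
proof of Theorem~\ref{schon} uses no covers. Together with the existence of tropical
compactifications it yields resolution of singularities in characteristic zero, by the
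route proposed in \cite{T1}; see Remark~\ref{resolution}.

\begin{Remark}
In characteristic zero, the bare existence of a sch\"on open subset is due to
\cite{LQ}, both for constant coefficients and over Puiseux series. In positive
characteristic, Perry and Schreieder \cite{PS} sketch a proof of resolution when the
characteristic is large relative to the dimension, and they report an anonymous formal
proof in all characteristics. We use none of these results. Our contribution is the
explicit criterion, its uniformity in the valuation, and the canonical functorial
compactification. We do not prove that sch\"on open subsets exist in small residue
characteristic. There we only have Theorem~\ref{ci}, see Example~\ref{small}.
\end{Remark}

Section~\ref{families} describes the strata. Theorems \ref{schon} and \ref{ci} are
proved in Section~\ref{initial}, and Theorems \ref{hubsch} and \ref{main} in
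Section~\ref{fans}.

\section{Euclidean Families}\label{families}

\begin{Lemma}\label{finite}
The digits in \eqref{digits} are polynomials. Any finite set of polynomials of total
degree at most $\delta\ge1$ lies in a smallest Euclidean family $\cP$, and
$\deg\cP\le\delta_{n-1}$, where $\delta_0=\delta$ and
$\delta_{i+1}=(\delta_i+2)^{\delta_i+1}$.
\end{Lemma}

\begin{proof}
Let $m=\deg g$. If $\deg_{x_\ell}b<m$ and $b'$ is the coefficient of $x_\ell^{m-1}$ in
$b$, then $cx_\ell b-b'g$ again has degree less than $m$. By induction $c^jx_\ell^j$
has an expansion in base $g$ whose coefficients are polynomials of degree at most $j$
in the coefficients of $g$. So the coefficients of the $a_i$ are linear in those of $f$
and of degree at most $e$ in those of $g$.

Each operation produces polynomials of smaller degree in $x_\ell$ than each of its
inputs. We can therefore close up one level at a time, starting with level $n$, and
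within a level one degree at a time, starting with the largest. Each step adds finitely
many polynomials. Suppose that all total degrees are at most $\delta_i$ when we begin a
level. There are at most $\delta_i$ steps in this level. If total degrees are at most
$b\ge\delta_i$ before a step, they are at most
$(\delta_i+1)b+\delta_i\le(\delta_i+2)b$ after it. So they are at most $\delta_{i+1}$
when we begin the next level.
\end{proof}

From now on we fix a Euclidean family $\cP$ and a stratum $X\subset T$. Every member of
$\cP$ is either zero or invertible on $X$.

\begin{Review}\textsc{Equations.}
Let $X_\ell\subset\bA^\ell$ be defined by the conditions that $X$ imposes on the members
of level at most $\ell$. Given a member $a$, replace it by its tail repeatedly until it
becomes active or constant, and call the result $a^*$. If $a$ has level $\ell$, then
$a=a^*$ on $X_{\ell-1}\times\bA^1$.

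We define a function $y_a$ on $T$. If $a$ vanishes on $X$, then $y_a=0$. Otherwise $y_a$
is the coordinate corresponding to $a^*$ if $a^*$ is active, and is the constant $a^*$ if
not. In all cases $y_a$ restricts to $a$ on $X$. So \eqref{digits} gives an equation of
$X$ in $T$, namely
$$E_{f,g}=y_c^e\,y_f-\sum_i y_{a_i}y_g^i.$$
\end{Review}

\begin{Review}\textsc{The Tower.}\label{tower}
List the active members as $f_1,f_2,\ldots$ in order of increasing level, and within a
level in order of increasing degree, beginning with $x_\ell$. If $f_j$ has level $\ell$,
let $Y_j\subset\bA^\ell$ be defined by the conditions that $X$ imposes on
$f_1,\ldots,f_j$. Put $Y_0=\Spec K$. The invertible members among $f_1,\ldots,f_j$ embed
$Y_j$ as a closed subscheme of a torus $T_j$. Using $a=a^*$, we see by induction on
$\ell$ that $Y_j=X_\ell$ when $f_j$ is the last active member of level $\ell$. In
particular the tower ends with $X\subset T$.

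A member $f=f_j$ of level $\ell$ is of one of three kinds.

(I) $f=x_\ell$. Then $Y_j$ is $Y_{j-1}\times\bG_m$ or $Y_{j-1}\times\{0\}$.

(II) Some earlier active member of level $\ell$ vanishes on $X$. Let $h$ be the first
one, and expand $f$ in base $h$. On $Y_{j-1}$ we have $c^ef=a_0^*$. The member $a_0^*$ is
constant or precedes $h$, so it is zero or invertible on $Y_{j-1}$. Hence $Y_j=Y_{j-1}$.
Either $f$ vanishes on $X$ and nothing changes, or the binomial $E_{f,h}$ expresses the
new coordinate as a monomial in the old ones.

(III) $f\ne x_\ell$, and all earlier active members of level $\ell$ are invertible on
$X$. Then $Y_{j-1}$ is open in $X_{\ell-1}\times\bA^1$. Let $g$ be any earlier active
member of level $\ell$. Then $Y_j$ is the hypersurface $E_{f,g}=0$, taken in $Y_{j-1}$ if
$f$ vanishes on $X$ and in $Y_{j-1}\times\bG_m$ if it does not.
\end{Review}

In case (III) any base $g$ describes $Y_j$, but only a suitable base describes its
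initial degeneration.

\begin{Definition}\label{key}
Let $t\in T(L)$ and let $f$ be of kind (III). For an earlier active member $g$ of the
same level, put
$$r_g=\min\bigl\{\,|y_g(t)/y_{D_ig}(t)|^{1/i}\ :\ i\ge1,\ y_{D_ig}\ne0\,\bigr\}.$$
The set is not empty, because $D_{\deg g}g$ is the leading coefficient. The {\em key} of
$f$ at $t$ is the first $g$ for which $r_g$ is smallest. Let $\cE_t$ be the list
consisting of $E_{f,g}$ for every $f$ of kind (III), where $g$ is its key, and of the
binomial $E_{f,h}$ for every $f$ of kind (II) that is invertible on $X$.
\end{Definition}

\section{Initial Degenerations}\label{initial}

Fix $t\in T(L)$ and a member $f=f_j$ of kind (III) and level $\ell$. Let $g$ be its key
and let $a_i$ be its digits in base $g$. Let $x\in Y_{j-1}(L)$ be a point whose
coordinates in $T_{j-1}$ have the same absolute values as those of $t$. We regard members
of level at most $\ell$ as polynomials in one variable over $L$, by substituting the first
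$\ell-1$ coordinates of $x$. Choose $\rho\in L$ with $|\rho|=r_g$. For a non-zero
polynomial $a$, let $\|a\|$ be the largest absolute value of a coefficient of
$a(x_\ell+\rho\xi)\in L[\xi]$. Let $\bar a(\xi)$ be the reduction of
$a(x_\ell+\rho\xi)$ after division by an element of absolute value $\|a\|$. It is defined
up to a non-zero scalar. Its roots are the residues of $(\alpha-x_\ell)/\rho$, where
$\alpha$ runs over the roots of $a$ with $|\alpha-x_\ell|\le|\rho|$.

\begin{Lemma}\label{disc}
\begin{enumerate}
\item If $a$ is an active member of level $\ell$ that precedes $f$, then $r_a$ is the
distance from $x_\ell$ to the nearest root of $a$. Moreover $\bar a(0)\ne0$ and
$\|a\|=|a(x)|$.
\item The polynomial $\bar g$ is not constant, while $\bar a_i$ is constant for every
non-zero digit.
\item Let $I$ be the set of indices for which $|a_i(x)g(x)^i|$ is largest. Then
$\|c^ef\|$ equals this largest value, and with suitable normalizations
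$\bar f=\sum_{i\in I}\bar a_i\bar g^{\,i}$.
\item If the residue characteristic is zero or greater than $\deg f$, then $0$ is not a
multiple root of $\bar f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first assertion is read off from the Newton polygon of
$a(x_\ell+\xi)=\sum D_ia(x)\xi^i$. Since $r_a\ge|\rho|$, we get $\bar a(0)\ne0$, which
means that $\|a\|=|a(x)|$.

(2) The key has a root at distance exactly $|\rho|$ from $x_\ell$. A digit has smaller
degree than the key. So either $a_i^*$ does not involve the last variable, or it is an
active member of level $\ell$ that precedes $g$. In the second case
$r_{a_i^*}>|\rho|$, because $g$ is the first member that attains the minimum.

(3) By (1) and (2) we have $\|a_ig^i\|=|a_i(x)g(x)^i|$. The powers of the non-constant
polynomial $\bar g$ are linearly independent, so the terms with $i\in I$ do not cancel.

(4) If $\bar f(0)=0$, then $\bar f$ is not constant. By the assumption on the
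characteristic its derivative is not zero, and so it is the reduction of $D_1f$. The
member $(D_1f)^*$ either does not involve the last variable or is an active member of
level $\ell$ that precedes $f$. By (1) its reduction does not vanish at $0$.
\end{proof}

For a Laurent polynomial $E$, let $E_t$ be $E(ty)$ divided by a coefficient of largest
absolute value. The {\em initial form} $\ini_tE$ is the reduction of $E_t$.

\begin{proof}[Proof of Theorems \ref{schon} and \ref{ci}]
Let $\cY_j$ be the closure of $t^{-1}(Y_j)_L$ in the torus $T_j$ over $\cO_L$. It is
torsion free, hence flat, and its formation commutes with extension of the valued field
$L$. We prove the following by induction on $j$. In every local ring of $T_j$ at a point
of the special fiber, the ideal of $\cY_j$ is generated by the $E_t$, where $E$ runs over
the elements of $\cE_t$ attached to $f_1,\ldots,f_j$. Their initial forms are a regular
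sequence at each of their common zeros. Under the hypothesis of Theorem~\ref{schon}, the
scheme $\ini_tY_j$ is smooth.

A step of kind (I) is clear. In a step of kind (II) the initial form of the binomial is
either a monomial or a binomial that is linear in the new coordinate. In the first case
the special fiber becomes empty, and in the second it is replaced by an isomorphic scheme.

Let $f=f_j$ be of kind (III), with key $g$, and put $E=E_{f,g}$. Let $Z$ be
$\ini_tY_{j-1}$ if $f$ vanishes on $X$, and $\ini_tY_{j-1}\times\bG_m$ otherwise. We claim
that $\ini_tE$ is not a zero divisor on $Z$, and that under the hypothesis of
Theorem~\ref{schon} its zero scheme is smooth. Granting this, the hypersurface $E_t=0$ in
$\cY_{j-1}$, respectively in $\cY_{j-1}\times\bG_m$, is flat over $\cO_L$ at the points of
its special fiber \cite[11.3.7]{EGA}. Its generic fiber is $t^{-1}(Y_j)_L$ by \ref{tower}.
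So it has the same local rings as $\cY_j$ at these points, and the induction step follows.

If the term $y_c^ey_f$ occurs in $\ini_tE$, then $\ini_tE$ is linear in the free coordinate
$y_f$ with an invertible coefficient, and the claim is obvious. Suppose that it does not
occur. Then $\ini_tE$ is a function on $\ini_tY_{j-1}$.

Let $z$ be a closed point of $\ini_tY_{j-1}$. By flatness, a minimal prime of the local
ring of $\cY_{j-1}$ at $z$ lies in the generic fiber. Dominate the quotient by this prime
with a valuation ring. Thus, after enlarging $L$, the point $z$ is the reduction of
$t^{-1}x$ for some $x\in Y_{j-1}(L)$. We apply Lemma~\ref{disc} to $x$. Consider the points
$$(x_1,\ldots,x_{\ell-1},x_\ell+\rho\xi),\qquad\xi\in\cO_L,$$
for which the residue of $\xi$ is not a root of any $\bar a$ as in Lemma~\ref{disc}(1).
They lie in $Y_{j-1}$, and their coordinates in $T_{j-1}$ have the same absolute values as
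those of $x$. Their reductions define a morphism
$$\gamma:\ C\to\ini_tY_{j-1},\qquad\gamma(0)=z,$$
where $C$ is an open neighborhood of $0$ in the affine line over the residue field. By
Lemma~\ref{disc}(3), the pullback $\gamma^*(\ini_tE)$ is a non-zero multiple of
$\bar f\ne0$.

Take $z$ lying on only one irreducible component of $\ini_tY_{j-1}$. That component
contains $\gamma(C)$, so $\ini_tE$ does not vanish on it. A complete intersection has no
embedded points, and therefore $\ini_tE$ is not a zero divisor. Now assume the hypothesis
of Theorem~\ref{schon}, and take for $z$ any zero of $\ini_tE$. By Lemma~\ref{disc}(4) the
function $\gamma^*(\ini_tE)$ has a simple zero at $0$. So the differential of $\ini_tE$ on
the smooth scheme $\ini_tY_{j-1}$ is not zero at $z$. This proves the claim.

Finally, the length of the list $\cE_t$ depends neither on $t$ nor on the valuation.
Applying what we have proved to the trivial valuation on $L$ and to $t=1$, we see that $X$
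is equidimensional and that this length is $\codim_TX$.
\end{proof}

\begin{Remark}\label{compare}
Let $X\subset T$ be a subvariety over an algebraically closed field $k$ with the trivial
valuation. A closure $\oX$ in a toric variety $\bP$ is a {\em tropical compactification} if
it is proper and the multiplication map $\Psi:T\times\oX\to\bP$ is faithfully flat. In
\cite{T1}, $X$ is called sch\"on if $\Psi$ is smooth. If $t\in T(L)$ extends to an
$\cO_L$-point of $\bP$, then the pullback of $\Psi$ to $\cO_L$ is flat, and its generic
fiber is the image of $t^{-1}X_L$ under inversion. So the geometric fibers of $\Psi$ are,
up to inversion, the non-empty initial degenerations. The two definitions therefore agree.
\end{Remark}

\begin{Remark}\label{resolution}
Let $V\subset\bA^n$ be a variety over an algebraically closed field of characteristic zero.
Take a Euclidean family that contains its equations, and let $X$ be the stratum that
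contains its generic point. By \cite[1.2, 2.5]{T1}, $X$ has a tropical compactification in
a smooth toric variety on which all coordinates of $T$ extend to morphisms to $\bP^1$. By
Theorem~\ref{schon} it is smooth and has normal crossing boundary. It maps birationally onto
the closure of $V$ in $(\bP^1)^n$. This recovers the weak form of Hironaka's theorem.
\end{Remark}

\section{Log Canonical Fans}\label{fans}

In this section $K=k$ is algebraically closed and trivially valued, and its characteristic
is zero or greater than $\deg\cP$. Let $d=\dim X$, and let $N$ be the $\bQ$-vector space
spanned by the one-parameter subgroups of $T$. For $w\in N$ we write $\ini_w$ and $\cE_w$
for the objects attached to the point $t=s^w$ over an algebraic closure of $k((s))$. The
amoeba of $X$ is the closed set
$$\cA=\{w\in N\ :\ \ini_wX\ne\emptyset\}.$$
We use the following standard facts \cite{G,MS}. For a closed subscheme $Y\subset T$ of pure
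dimension, $\ini_wY$ is empty or of the same pure dimension, and
$\ini_u\ini_wY=\ini_{w+\eps u}Y$ for small $\eps>0$. By an orbit of $u\in N$ we mean an orbit
of a one-parameter subgroup that is a positive multiple of $u$.

The keys at $w$ and the initial forms of all the $E_{f,g}$ are determined by the signs of
finitely many rational linear forms in $w$. So every segment in $N$ is divided into finitely
many points and open intervals on which these data, and hence $\ini_wX$, are constant. This
allows us to use connectedness arguments on segments, although we work over $\bQ$.

The following rigidity statement is the main point.

\begin{Proposition}\label{rigid}
Suppose that $\ini_wX$ contains one orbit of $u\in N$. Then $\ini_wE$ is homogeneous with
respect to $u$ for every $E\in\cE_w$, and $\cE_{w\pm\eps u}=\cE_w$ for small $\eps>0$.
\end{Proposition}

\begin{proof}
We may assume that $w$ and $u$ are integral. Put $A=k[\tau^{\pm1}][[s]]$ and $B=A[1/s]$. The
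units of $B$ are the elements
$$s^m(\lambda\tau^b+sq),\qquad\lambda\in k^*,\quad q\in A.$$
We call $m$ the order and $b$ the weight of such a unit. By Theorem~\ref{schon}, the closure
of $s^{-w}X$ over $k[[s]]$ is smooth along its special fiber. So the orbit
$\Spec k[\tau^{\pm1}]\to\ini_wX$ lifts to $A$. We obtain a point $x\in X(B)$ whose coordinates
in $T$ have orders $w$ and weights $u$.

Fix a level $\ell$. Substituting $x_1,\ldots,x_{\ell-1}$, we regard the active members of
level $\ell$ as polynomials in one variable over $B$ with invertible leading coefficients. The
remainder of one of them by another is a unit times $a_0^*$. It is therefore zero, or a unit,
or a unit times another such polynomial. So Euclid's algorithm runs over $B$, and the greatest
common divisor of two active members commutes with specialization to any point of $\Spec B$.
The same holds for an active member $f$ and its derivative.

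It follows that $f/\gcd(f,D_1f)$ defines a finite \'etale cover of $\Spec B$ of degree at most
$\deg\cP$. Its Galois closure has degree invertible in $k$. By Abhyankar's lemma
\cite[XIII.5]{SGA}, after extracting a root of $s$ this cover extends to a finite \'etale cover
of $\Spec A$. The latter is determined by its restriction to $\bG_m=\Spec A/(s)$, so it splits
after extracting a root of $\tau$. These substitutions only multiply $w$ and $u$ by positive
integers. We may therefore assume that all active members of level $\ell$ split into linear
factors over $B$.

Let $R\subset B$ consist of their roots and of $x_\ell$. The difference of two distinct elements
of $R$ is a unit. For two roots of the same member this holds because the cover above is
\'etale. If roots $\alpha$ and $\beta$ of two members agree at some point of $\Spec B$, then at
that point they agree with a root of the greatest common divisor. Both are then equal to this
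root, by the previous case. Lastly, a member is either invertible at $x$ or has $x_\ell$ among
its roots. We conclude:
\begin{equation}\label{same}
\begin{gathered}
\text{if $\alpha,\beta\in R\setminus\{x_\ell\}$ and $x_\ell-\alpha$, $x_\ell-\beta$ have the same order,}\\
\text{then they have the same weight.}
\end{gathered}\tag{$\ast$}
\end{equation}
Indeed, otherwise the leading coefficient of $\alpha-\beta$ in $s$ would have two terms.

Consider two valuations of the fraction field of $B$: the $s$-adic one, and the valuation of
rank two induced from $k((\tau))((s))$. The second assigns to a unit its order and its weight,
ordered lexicographically. By \eqref{same}, they order the distances from $x_\ell$ to the roots
in the same way. By Lemma~\ref{disc}(1) they select the same keys. The sign of a linear form at
the lexicographic vector $(w,u)$ is its sign at $w+\eps u$. Hence $\cE_{w+\eps u}=\cE_w$, and the
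same argument applies to $-u$.

It remains to prove homogeneity. For the binomials of kind (II) it holds because their initial
forms vanish on the orbit. Let $f$ be of kind (III) and level $\ell$, with key $g$. We apply
Lemma~\ref{disc} to the $s$-adic valuation and to $\rho=x_\ell-\alpha$, where $\alpha$ is a root
of $g$ nearest to $x_\ell$. For a non-zero polynomial $a$ over $B$, let
$[a]\in k[\tau^{\pm1}][\xi]$ be the leading coefficient in $s$ of $a(x_\ell+\rho\xi)$. By
\eqref{same}, for every $\beta\in R$ the leading coefficient of $(x_\ell-\beta)+\rho\xi$ is a
power of $\tau$ times an element of $k[\xi]$. Taking products, we find
$$[c^ef]=\tau^bF(\xi),\qquad[g]=\tau^{b'}G(\xi),\qquad F,G\in k[\xi].$$
By Lemma~\ref{disc}, $G$ is not constant, $G(0)\ne0$, and
$$\tau^bF=\sum_{i\in I}\lambda_i\tau^{b_i}G^i,\qquad\lambda_i\in k^*.$$
Here $b_i$ is the weight of $a_i(x)g(x)^i$, that is, the $u$-degree of the monomial
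$y_{a_i}y_g^i$. The powers of $G$ are linearly independent, so $b_i=b$ for all $i\in I$. The form
$\ini_wE_{f,g}$ consists of these monomials and possibly of $y_c^ey_f$. If the last term is
present, it also has degree $b$, because the form vanishes on the orbit.
\end{proof}

\begin{Review}\textsc{The Cones.}\label{cones}
For $w\in\cA$ put
$$\sigma(w)=\{w'\in N\ :\ \ini_{w'}E=\ini_wE\ \text{ for all }E\in\cE_w\}.$$
This is a relatively open cone in the common refinement of the normal fans of the Newton
polytopes of $\cE_w$. Its linear span $S(w)$ consists of those $u$ for which all the forms
$\ini_wE$, $E\in\cE_w$, are homogeneous. By Theorem~\ref{ci} and Proposition~\ref{rigid},
\begin{equation}\label{stab}
u\in S(w)\iff\text{$u$ preserves $\ini_wX$}\iff\text{$\ini_wX$ contains an orbit of $u$}.
\tag{$\dagger$}
\end{equation}
\end{Review}

\begin{Lemma}\label{partition}
The cones $\sigma(w)$ form a finite partition of $\cA$, and $\ini_wX$ is constant on each of them.
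Let $C\subset\cA$ be a convex set such that $C-C\subset S(w)$ for all $w\in C$. Then $C$ lies in
one cone.
\end{Lemma}

\begin{proof}
Let $w'\in\sigma(w)$ and $u=w'-w$. Let $J$ be the set of points $v$ of the segment $[w,w']$ with
$\cE_v=\cE_w$. For $v\in J$ we have $\ini_vX=\ini_wX$ by Theorem~\ref{ci}, and this scheme is
preserved by $u$. So $J$ is open by Proposition~\ref{rigid}.

Let $v$ be a limit point of $J$. Then $v\in\cA$. The scheme $\ini_vX$ has dimension $d$ and
satisfies the equations $\ini_vE=\ini_wE$ for $E\in\cE_w$. So it contains an irreducible component
of $\ini_wX$, and therefore an orbit of $u$. By Proposition~\ref{rigid} applied at $v$, we have
$v\in J$. Thus $J$ is the whole segment. This shows that $\ini_{w'}X=\ini_wX$ and
$\sigma(w')=\sigma(w)$.

For the last assertion, note that $w\mapsto\sigma(w)$ is locally constant on every segment in $C$.
\end{proof}

\begin{Proposition}\label{fan}
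The closures of the cones $\sigma(w)$ form a fan $\cF$ of strictly convex cones with support $\cA$.
\end{Proposition}

\begin{proof}
Let $\eta$ be a face of the closure of $\sigma=\sigma(w)$, let $w'$ be in its relative interior, and
put $u=w-w'$. Then $w'+\eps u\in\sigma$, so $\ini_u\ini_{w'}X=\ini_wX$. We claim that
$S(w')=\Span\eta$.

Choose an irreducible component $Y$ of $\ini_{w'}X$ with $\ini_uY\ne\emptyset$. Let $W$ be an
irreducible component of the zero locus of the forms $\ini_{w'}E$, $E\in\cE_w$, that contains $Y$.
These forms are homogeneous with respect to $\Span\eta$, so $\Span\eta$ preserves $W$. The scheme
$\ini_uW$ is not empty and satisfies the equations $\ini_wE$, so it lies in $\ini_wX$. Therefore
$\dim W\le d$ and $W=Y$. By \eqref{stab} we get $\Span\eta\subset S(w')$.

Conversely, let $v\in S(w')$. Since $v$ preserves $\ini_{w'}X$, for every $\lambda\in\bQ$ we have
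$$\ini_{u+\lambda v}\ini_{w'}X=\ini_u\ini_{w'}X=\ini_wX,$$
and $v$ preserves this scheme. Fix $\lambda$ and take $\eps$ small. By Lemma~\ref{partition}, the
segment from $w'+\eps u$ to $w'+\eps(u+\lambda v)$ lies in $\sigma$. So the tangent cone of $\sigma$
at $w'$ contains the whole line $u+\bQ v$. It follows that $v\in\Span\eta$, and the claim is proved.

By the claim and Lemma~\ref{partition}, the relative interior of $\eta$ lies in $\sigma(w')$. The
latter is a convex subset of $\Span\eta$. It contains no boundary point of $\eta$, because by the claim
the space $S$ is smaller at such a point. So $\sigma(w')$ is the relative interior of $\eta$. Our
collection of cones is thus closed under taking faces, and their relative interiors are disjoint.
Hence it is a fan.

On $X$, each $x_\ell$ is either constant or omits the values $0$ and $1$. So every morphism
$\bG_m\to X$ is constant, and $S(0)=0$ by \eqref{stab}. The smallest face of each cone is therefore
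$\{0\}$.
\end{proof}

We need three results from the literature. If a variety is sch\"on, then every fan supported on its
amoeba defines a tropical compactification with smooth multiplication map \cite[Theorem 1.5]{LQ}. Such a
compactification is the log canonical model if and only if no component of its intersection with a torus
orbit is preserved by a non-trivial subtorus of that orbit \cite[Theorems 3.1 and 9.1]{HKT}. In this case
every fan supported on the amoeba refines the given one \cite[Theorem 1.10]{HKT}.

\begin{proof}[Proof of Theorem~\ref{hubsch}]
Let $X_0$ be a connected component of the smooth scheme $X$. Then $\ini_wX_0$ is a union of connected
components of $\ini_wX$, so it is smooth and is preserved by $S(w)$. The set of points of $\sigma(w)$ at
which it is non-empty is therefore open and closed on every segment. So the amoeba of $X_0$ is the support
of a subfan $\cF_0\subset\cF$.

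Let $\oX_0$ be the closure of $X_0$ in the toric variety of $\cF_0$. It is a tropical compactification
with smooth multiplication map, and so it is toroidal. Its intersection with the orbit corresponding to
$\sigma(w)$ is the quotient of $\ini_wX_0$ by the subtorus spanned by $\sigma(w)$. A morphism from $\bG_m$
to a torus is a translate of a one-parameter subgroup. So (2) follows from \eqref{stab}. By the results just
quoted, (2) implies that $\oX_0$ is the log canonical model. The fan of any tropical compactification is
supported on the amoeba \cite[2.5]{T1} and therefore refines $\cF_0$. This proves (1).

To prove (3), let $\varphi:U\to X_0$ be a morphism and let $p\in\oU$ be a closed point. The completed local
ring at $p$ is $k[[P]][[z_1,\ldots,z_r]]$, where $P$ is a saturated toric monoid without non-trivial units
and the boundary is monomial. The pullback of a coordinate $y_f$ of $T$ is a unit on $U$. So at $p$ it has the
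form $\theta_f\chi^{m_f}$, where $\theta_f$ is a unit of the completed local ring and
$m_f\in P^{\mathrm{gp}}$. The exponents $m_f$ define a linear map $\pi:\Hom(P^{\mathrm{gp}},\bQ)\to N$.

Let $\nu$ be an integral point in the interior of the cone dual to $P$, and let
$b\in\Hom(P^{\mathrm{gp}},k^*)$. The arc
$$\chi^m\mapsto b(m)s^{\nu(m)},\qquad z_i\mapsto0$$
gives a $k((s))$-point of $X_0$. It shows that $\ini_{\pi(\nu)}X_0$ contains the point with coordinates
$\theta_f(p)b(m_f)$. Varying $b$ and using \eqref{stab}, we see that the image of $\pi$ lies in
$S(\pi(\nu))$. By Lemma~\ref{partition}, $\pi$ maps the dual cone into a single cone of $\cF_0$. The characters
that are regular on the corresponding toric chart pull back to functions that are regular at $p$. So $\varphi$
extends to a neighborhood of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cP$ be the smallest Euclidean family that contains the equations of $V$, and let $D=\delta_{n-1}$ be as in
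Lemma~\ref{finite}. The strata on which these equations vanish form a partition of $V$. Parts (1) and (2) are
Theorems \ref{schon} and \ref{ci}. The family $\cP$ is still Euclidean over $\overline K$, so Theorem~\ref{hubsch}
applies to the components of $X_{\overline K}$. Their log canonical models are toroidal, and hence
Theorem~\ref{hubsch}(3) extends any morphism between them.
\end{proof}

\section{Examples}

\begin{Example}
The polynomials $0$, $\pm1$, $\pm x_i$, $\pm(x_i-1)$ and $x_i-x_j$ form a Euclidean family of degree $1$. Its open
stratum is $M_{0,n+3}$, and there is no restriction on the characteristic. Theorem~\ref{hubsch} recovers
$\oM_{0,n+3}$ as the minimal tropical compactification, as in \cite{T1,HKT}.
\end{Example}

\begin{Example}
Let $f=z^2+bz+c$, where $z$ is the last variable and $b$, $c$ are polynomials in the other variables. Up to scalars,
the members of top level are $z$, $z-1$, $2z+b$ and $f$. The three expansions of $f$ are
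\begin{gather*}
f=z^2+bz+c,\qquad f=(z-1)^2+(b+2)(z-1)+(1+b+c),\\
4f=(2z+b)^2-(b^2-4c).
\end{gather*}
The key is determined by which of the points $0$, $1$, $-b/2$ is nearest to $z$. The third identity takes over
whenever the initial form of one of the first two would be singular because $z$ is close to both roots of $f$.
\end{Example}

\begin{Example}\label{small}
Theorem~\ref{schon} needs some hypothesis on the residue characteristic. Over $\bQ$, the non-constant members of the
Euclidean family generated by $x^2-2$ are $x$, $x-1$, $2x$ and $x^2-2$. The stratum $x^2=2$ has two geometric points.
For the $2$-adic valuation, their ratio in $T$ reduces to the identity. The initial degeneration at either point is
then a non-reduced scheme of length two. It is a complete intersection, as Theorem~\ref{ci} predicts.
\end{Example}

\begin{Remark}
In the proof of Theorem~\ref{schon} the characteristic enters only through Lemma~\ref{disc}(4), which can fail when
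$\bar f$ is a polynomial in $\xi^p$. Is there a finite enlargement of a Euclidean family, over a finite extension of
$K$, whose strata are sch\"on in every residue characteristic? For discrete valuations this would give semistable
reduction up to birational equivalence, cf.~\cite{HK}. We do not know the answer.
\end{Remark}

\end{document}
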